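\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\e{\varepsilon}
\def\d{\delta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Reflectionless measures on surfaces]
{Reflectionless measures for Riesz transforms on surfaces of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaye and Nazarov asked whether an Ahlfors regular measure whose $n$-dimensional Riesz transform is constant on its support must be a multiple of Hausdorff measure on a plane. We prove this in every dimension and codimension when the support is a Lipschitz manifold, of any topology, outside a closed set of zero $\HH^{n-1}$-measure. In general we show that the support is a $C^{1,1/2}$ manifold on a dense open subset. Thus a counterexample, which we do not exclude, must have a singular set of positive $\HH^{n-1}$-measure. The proof combines partial convexity of the potential with Morse theory in hyperbolic space.
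\end{abstract}
\maketitle

\section{Introduction}

Let $1\le n<d$ be integers and let $K(x)=x/|x|^{n+1}$. A nonzero Borel measure $\mu$ in $\R^d$ is called \emph{regular}, with constant $C_0$, if
$$
C_0^{-1}r^n\le\mu(B(x,r))\le C_0r^n,\qquad x\in E:=\supp\mu,\quad r>0 .
$$
The Riesz transform $R\mu(x)=\int K(x-z)\,d\mu(z)$ is defined, up to an additive constant, through the antisymmetry of $K$. Namely, let $\psi$ be a Lipschitz function with compact support and $\int\psi\,d\mu=0$, and let $B$ be an open ball containing $\supp\psi$. We put
\begin{equation}\label{f11}
\begin{split}
\langle R\mu,\psi\rangle={}&\frac12\iint_{B\times B}K(x-z)\,(\psi(x)-\psi(z))\,d\mu(x)\,d\mu(z)\\
&+\int_{\R^d\setminus B}\Big[\int K(x-z)\psi(x)\,d\mu(x)\Big]d\mu(z).
\end{split}
\end{equation}
The expression in brackets is $O(|z|^{-n-1})$, and the sum does not depend on $B$. The measure $\mu$ is \emph{reflectionless} if $\langle R\mu,\psi\rangle=0$ for all such $\psi$. It is \emph{flat} if it is a constant multiple of $\HH^n$ restricted to an $n$-plane. Flat measures are reflectionless.

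Jaye and Nazarov \cite{JN1}, \cite{JN2} raised the converse question: \emph{is every regular reflectionless measure flat?} They proved that this is so for $n=1$, $d=2$, and showed that a positive answer implies the David--Semmes conjecture on uniform rectifiability. That conjecture was proved for $n=d-1$ in \cite{NTV}, and a proof for $2\le n\le d-2$ is given in the preprint \cite{O}. Uniform rectifiability, however, is very far from flatness. Lower bounds for $R\mu$ on Lipschitz graphs of small slope are due to Tolsa \cite{T}, and rigidity of reflectionless measures and estimates on Lipschitz graphs are studied in the recent preprint \cite{CLL}.

The question is a nonlocal relative of the Bernstein problem. Reflectionless measures are the critical points of a Riesz energy under deformations of $\R^d$, as minimal surfaces are the critical points of area. There are many complete minimal surfaces with Euclidean volume growth: catenoids, complex curves, the cones of Simons and of Lawson and Osserman. We show that none of these has a reflectionless analogue, whatever $n$ and $d$ are. No smallness, graph structure, orientability or connectedness is assumed. As far as we know, no theorem of this kind was available for $2\le n\le d-2$. We do not answer the question of Jaye and Nazarov in full: supports with a singular set of positive $\HH^{n-1}$-measure remain open.

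The positivity that we use is related to the symmetrization
$$
P(x,x',z)=K(x-x')\cdot K(x-z)+K(x'-x)\cdot K(x'-z)+K(z-x)\cdot K(z-x').
$$
For Riesz kernels of dimension $s<1$ it is positive; this is behind the capacity estimates of \cite{MPV} and the absence of reflectionless measures \cite{PT}. Adams and Eiderman \cite{AE} extended the positivity to a class of non-homogeneous antisymmetric kernels, and treated such kernels by passing to a metric adapted to them. For $n\ge2$ the function $P$ changes sign \cite{F}. But something survives when two of the three points merge. If $|e|=1$ and $\omega=(x-z)/|x-z|$, then for $n\ge2$
\begin{equation}\label{f12}
\lim_{t\to0+}t^{n-1}P(x,x+te,z)=\frac{1-(n+1)(e\cdot\omega)^2}{|x-z|^{n+1}},
\end{equation}
and the sum of these quantities over any $n+1$ orthonormal vectors $e$ is nonnegative. The right side of \eqref{f12} is the Hessian of the potential whose gradient is $K$. We use its partial positivity as a bound for Morse indices. The argument takes place in the half-space over $\R^d$ with its hyperbolic metric.

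Several ingredients are borrowed. Harvey and Lawson \cite{HL} observed that Riesz kernels are partially convex in the above sense, and index bounds from partial convexity go back to Sha \cite{S} and Wu \cite{W}. The touching ball argument in Lemma~\ref{le32} is due to Vihtil\"a \cite{V}. The improvement of flatness in Lemma~\ref{le41} follows the scheme used in codimension one in \cite{NTV}. We do not use the results of \cite{NTV}, \cite{O} or \cite{CLL}.

The letters $c,C$ stand for positive constants depending only on $d$ and $C_0$, unless something else is indicated.

\section{Main results}

\begin{definition}
A set $M\subset\R^d$ is a Lipschitz manifold if each of its points has a relative neighborhood that is bi-Lipschitz homeomorphic to a ball in $\R^n$. The bi-Lipschitz constant may depend on the point.
\end{definition}

\begin{theorem}\label{th21}
Let $\mu$ be a regular reflectionless measure. Suppose that there is a closed set $S$ with $\HH^{n-1}(S)=0$ such that $E\setminus S$ is a Lipschitz manifold. Then $\mu$ is flat.
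\end{theorem}

The proof relies on a local result, in which nothing is assumed about $E$. For $x\in E$ set
$$
\beta(x,r)=\inf_L\Big(\frac1{r^{n+2}}\int_{B(x,r)}\dist(z,L)^2\,d\mu(z)\Big)^{1/2},
$$
where $L$ runs over all $n$-planes.

\begin{theorem}\label{th22}
There is $\e_0=\e_0(d,C_0)>0$ such that every regular reflectionless measure has the following properties.

(i) If $\beta(x_0,R)\le\e_0$, then in $B(x_0,cR)$ the set $E$ coincides with the graph of a function $A$ over an $n$-plane $T\ni x_0$, with $A(x_0)=0$, $\nabla A(x_0)=0$ and $|\nabla A(u)-\nabla A(u')|\le C(|u-u'|/R)^{1/2}$.

(ii) If $\beta(x_0,R)\le\e_0$ for arbitrarily large $R$, then $\mu$ is flat.

(iii) The points $x_0$ such that $\beta(x_0,R)\le\e_0$ for some $R$ form a dense open subset of $E$.
\end{theorem}

We call the points in (iii) \emph{smooth}, and denote by $\Sing\mu$ the set of the remaining points of $E$.

\begin{corollary}\label{cor23}
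A regular reflectionless measure is either flat or satisfies $\HH^{n-1}(\Sing\mu)>0$.
\end{corollary}

In particular, for $n\ge2$ there are no reflectionless regular measures with isolated singularities. The next statement is a stable form of Theorem~\ref{th21}. It says that a bi-Lipschitz surface, with an arbitrarily large constant, is nearly flat wherever the Riesz transform has small oscillation.

\begin{corollary}\label{cor24}
Given $C_0$, $L$ and $\eta>0$, there is $\d>0$ with the following property. Let $\mu$ be regular with constant $C_0$, let $E$ be an $L$-bi-Lipschitz image of $\R^n$, and let $x\in E$, $r>0$. Suppose that $|\langle R\mu,\psi\rangle|\le\d r^n$ for every $\psi$ supported in $B(x,r/\d)$ with $\int\psi\,d\mu=0$ and Lipschitz constant at most $1/r$. Then $\beta(x,r)\le\eta$.
\end{corollary}

Section 3 introduces the potential of a reflectionless measure. Theorem~\ref{th22} is proved in Section 4, and Theorem~\ref{th21} and the corollaries in Section 5.

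\section{The potential of a reflectionless measure}

Let $\mu$ be regular and reflectionless. We write $X=(x,y)\in\R^d\times\R$, identify $\R^d$ with $\{y=0\}$, and let $e_y$ be the vertical unit vector. Put $\Phi(X)=|X|^{1-n}/(1-n)$ if $n\ge2$, and $\Phi(X)=\log|X|$ if $n=1$. Then $\nabla\Phi(X)=X/|X|^{n+1}$. Define
$$
V(X)=\int_{|z|\le1}\Phi(X-z)\,d\mu(z)+\int_{|z|>1}\big[\Phi(X-z)-\Phi(z)+K(z)\cdot x\big]d\mu(z)+v\cdot x,
$$
with $v\in\R^d$ to be chosen. The function $V$ is continuous in $\R^{d+1}$, even in $y$, and smooth off $E$.

Let $\psi$ be Lipschitz with compact support. Symmetrizing as in \eqref{f11}, we see that $\int\nabla_xV(x,y)\psi(x)\,d\mu(x)$ has a limit as $y\to0$. If $\int\psi\,d\mu=0$, this limit is $\langle R\mu,\psi\rangle=0$. Hence there is exactly one $v$ such that
\begin{equation}\label{f31}
\lim_{y\to0}\int\nabla_xV(x,y)\,\psi(x)\,d\mu(x)=0
\end{equation}
for all $\psi$. With this $v$ we call $V$ the \emph{potential} of $\mu$. Additive constants in $V$ will be chosen freely. The rescaled measure $r^{-n}\mu(a+r\,\cdot)$, $a\in\R^d$, has the potential $r^{-1}V(a+rX)$.

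With $\omega=(X-z)/|X-z|$ we have
\begin{equation}\label{f32}
\partial_yV=\int\frac{y\,d\mu(z)}{|X-z|^{n+1}},\qquad
D^2V=\int\frac{I-(n+1)\,\omega\otimes\omega}{|X-z|^{n+1}}\,d\mu(z).
\end{equation}
For an $(n+1)$-dimensional subspace $\tau\subset\R^{d+1}$, let $\tr_\tau$ denote the trace of the restriction of a quadratic form to $\tau$. The positivity noted after \eqref{f12} takes the form
\begin{equation}\label{f33}
\tr_\tau D^2V(X)=(n+1)\int\frac{\dist(z,X+\tau)^2}{|X-z|^{n+3}}\,d\mu(z)\ge0 .
\end{equation}

\begin{lemma}\label{le31}
(i) Off $E$ we have $|\nabla V|\le C$ and $|\partial_yV|\le C|y|/\dist(X,E)$. In particular, $V$ is Lipschitz.

(ii) Let $\mu_k$ be reflectionless and regular with constant $C_0$, and let $0\in\supp\mu_k$. Then a subsequence converges weakly to a measure with the same properties, and the supports converge locally. The potentials, normalized to vanish at $0$, converge locally uniformly, and with all derivatives off the limit support.

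(iii) If an open subset of $E$ is a bi-Lipschitz image of a ball in $\R^n$, then $V$ is constant on it.
\end{lemma}

\begin{proof}
The bound for $\partial_yV$ follows from \eqref{f32}. Multiply $\nabla_xV(X)-\nabla_xV(x',y')$ by $\psi(x')$, integrate with respect to $\mu$, symmetrize, and let $y'\to0$. By \eqref{f31} we get, for every ball $B$ containing $\supp\psi$,
\begin{equation}\label{f34}
\begin{split}
\nabla_xV(X)\int\psi\,d\mu={}&\int\psi\,d\mu\int_B\nabla_x\Phi(X-z)\,d\mu(z)\\
&-\frac12\iint_{B\times B}K(x'-z)(\psi(x')-\psi(z))\,d\mu(x')\,d\mu(z)\\
&+\int_{\R^d\setminus B}\int\big[\nabla_x\Phi(X-z)-K(x'-z)\big]\psi(x')\,d\mu(x')\,d\mu(z).
\end{split}
\end{equation}
Let $r=\dist(X,E)$ and let $z_0\in E$ be a nearest point. Take $\psi=(1-|\cdot-z_0|/r)_+$ and $B=B(z_0,4r)$. Then $\int\psi\,d\mu\ge cr^n$, and each term on the right is $O(r^n)$. This proves (i).

Weak compactness, regularity of the limit and convergence of supports are standard. In \eqref{f11}, \eqref{f32} and \eqref{f34}, the contributions of a small neighborhood of the diagonal and of large $z$ are small uniformly in $k$. So these expressions pass to the limit, if $B$ is chosen with boundary of limit measure zero. The condition $\int\psi\,d\mu_k=0$ is arranged by subtracting from $\psi$ a multiple of a fixed bump, with coefficient tending to $0$. This proves (ii).

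By (i), relation \eqref{f31} extends to all $\psi\in L^1(\mu)$. Let $G$ be the parametrization in (iii). The pullback of $\mu$ under $G$ is comparable to Lebesgue measure. Hence $\partial_j[V(G(u),y)]=\nabla_xV(G(u),y)\cdot\partial_jG(u)$ tends to $0$ in the sense of distributions as $y\to0$. Therefore $V\circ G$ is constant.
\end{proof}

A \emph{blow-up} of $\mu$ at $a\in E$ is a weak limit of measures $r_k^{-n}\mu(a+r_k\,\cdot)$ with $r_k\to0$.

\begin{lemma}\label{le32}
(i) Suppose that $E$ lies in a $k$-plane, and that an open ball of this plane is disjoint from $E$ and has $a\in E$ on its boundary. Then every blow-up of $\mu$ at $a$ is supported in a $(k-1)$-plane.

(ii) If $E$ lies in an $n$-plane $L$, then $\mu=\theta\HH^n|L$ with a constant $\theta$, and $V=\Theta\dist(X,L)+\mathrm{const}$. Here $\Theta/\theta$ depends only on $n$, so that $c\le\Theta\le C$.
\end{lemma}

\begin{proof}
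(i) We may assume that $a=0$ and that the ball has radius $\rho$ and center $-\rho e_1$. Then $z_1\ge-|z|^2/(2\rho)$ on $E$, so the negative part of $z_1|z|^{-n-1}$ is $\mu$-integrable near $0$. As $y\to0$,
$$
\partial_1V(0,y)=-\int_{|z|<1}\frac{z_1\,d\mu(z)}{(|z|^2+y^2)^{(n+1)/2}}+O(1),
$$
and the left side is bounded. Thus $\int_{|z|<1}|z_1||z|^{-n-1}d\mu(z)<\infty$. It follows that no blow-up charges $\{z_1\ne0\}$.

(ii) A regular measure cannot be supported in an $(n-1)$-plane, so (i) gives $E=L$. Thus $\mu=\theta\HH^n|L$ with a function $\theta$ bounded above and below. By \eqref{f33}, $V$ is harmonic in $L\times(0,\infty)$. Its derivatives along $L$ are bounded harmonic functions, with zero boundary values by \eqref{f31}. So they vanish, and $\partial_yV$ is constant in $L\times(0,\infty)$. By \eqref{f32}, $\partial_yV$ is a multiple of the Poisson integral of $\theta$. Hence $\theta$ is constant. Now \eqref{f32} shows that $V-\Theta\dist(\cdot,L)$ is an affine function of $x$, and its gradient is zero by \eqref{f31}.
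\end{proof}

\section{Proof of Theorem \ref{th22} and related results}

We use the following standard fact; see \cite[Section 5]{DS}. A regular measure cannot concentrate near an $(n-1)$-plane. Consequently, if two planes both give a value at most $\e$ in the definition of $\beta(x,r)$, then the distance to one of them exceeds the distance to the other by at most $C\e(r+|z-x|)$ at each point $z$. We refer to this as \emph{comparison of planes}. Set
$$
D(x,r)=\sup_{t\ge1}t^{-1/2}\beta(x,tr).
$$

\begin{lemma}\label{le41}
For every $\eta>0$ there is $\e=\e(\eta,d,C_0)>0$ such that $D(x,r)\le\e$ implies $\beta(x,r)\le\eta D(x,r)$.
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are reflectionless regular measures $\mu_k$ with $0\in\supp\mu_k$, $\d_k:=D_{\mu_k}(0,1)\to0$ and $\beta_{\mu_k}(0,1)>\eta\d_k$. After a rotation, the best plane for $\beta_{\mu_k}(0,1)$ is $\R^n+a_k$ with $a_k\perp\R^n$. Write $z=(z',z'')\in\R^n\times\R^{d-n}$, and let $u_k$ be any component of $(z''-a_k)/\d_k$. Comparison of planes at consecutive dyadic scales gives
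\begin{equation}\label{f41}
\int_{B(0,t)}u_k^2\,d\mu_k\le Ct^{n+3},\qquad t\ge1 .
\end{equation}
By Lemmas \ref{le31} and \ref{le32} we may assume that $\mu_k\to\theta\HH^n|\R^n$.

The corresponding component of the equation $\langle R\mu_k,\psi\rangle=0$ reads
\begin{equation}\label{f42}
\begin{split}
\frac12\iint_{B\times B}&\frac{(u_k(x)-u_k(z))(\psi(x)-\psi(z))}{|x-z|^{n+1}}\,d\mu_k(x)\,d\mu_k(z)\\
&=-\int_{\R^d\setminus B}\int\frac{(u_k(x)-u_k(z))\psi(x)}{|x-z|^{n+1}}\,d\mu_k(x)\,d\mu_k(z).
\end{split}
\end{equation}
Since $\int\psi\,d\mu_k=0$, the factor of $u_k(z)$ on the right is $O(|z|^{-n-2})$. By \eqref{f41}, the outer integral converges uniformly in $k$.

Fix $t\ge1$ and a Lipschitz cutoff $\chi$ equal to $1$ on $B(0,t)$ and to $0$ outside $B(0,2t)$. Let $g=u_k-b_k$, where the constant $b_k=O_t(1)$ makes $\int\chi^2g\,d\mu_k=0$. Apply \eqref{f42} with $\psi=\chi^2g$ and $B=B(0,4t)$, and use the identity
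$$
(g(x)-g(z))(\chi^2g(x)-\chi^2g(z))=(\chi g(x)-\chi g(z))^2-g(x)g(z)(\chi(x)-\chi(z))^2 .
$$
Together with \eqref{f41} this yields
\begin{equation}\label{f43}
\iint_{B(0,t)\times B(0,t)}\frac{(u_k(x)-u_k(z))^2}{|x-z|^{n+1}}\,d\mu_k(x)\,d\mu_k(z)\le C(t).
\end{equation}

Let $u_k^\rho(x)$ be the $\mu_k$-average of $u_k$ against a Lipschitz bump of radius $\rho$ centered at $x$. By \eqref{f43}, $\int_{B(0,t)}|u_k-u_k^\rho|^2d\mu_k\le C(t)\rho$. For fixed $\rho$ the functions $u_k^\rho$ are locally uniformly bounded and Lipschitz on $\supp\mu_k$. A diagonal argument gives a subsequence and a function $u\in L^2_{\rm loc}(\R^n)$ such that
\begin{equation}\label{f44}
u_k\mu_k\to u\,\theta\HH^n|\R^n,\qquad u_k^2\mu_k\to u^2\theta\HH^n|\R^n\qquad\text{weakly}.
\end{equation}
The function $u$ inherits the growth \eqref{f41}.

Let $\psi\in C_0^\infty(\R^n)$ have mean zero. Extend it to $\R^d$ and correct its $\mu_k$-mean by $o(1)$. By \eqref{f43} and the Cauchy--Schwarz inequality, the pairs with $|x-z|<\rho$ contribute $O(\rho^{1/2})$ to \eqref{f42}. The rest of \eqref{f42} is linear in $u_k$ and passes to the limit. We obtain $\int u\,(-\Delta)^{1/2}\psi=0$.

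For Schwartz functions $\psi$ of mean zero, $(-\Delta)^{1/2}\psi=O(|x|^{-n-2})$, so the last equality extends to all of them. Hence $\widehat u$ is supported at the origin, and $u$ is a polynomial. By \eqref{f41} it is affine. Now \eqref{f44} shows that $\int_{B(0,1)}|u_k(z)-u(z')|^2d\mu_k(z)\to0$. This holds for each component, so $\beta_{\mu_k}(0,1)=o(\d_k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th22}]
We have $D(x,r/2)\le\max\{2^{n/2+1}\beta(x,r),\,2^{-1/2}D(x,r)\}$. By Lemma~\ref{le41} there is $\e>0$, as small as we please, such that $D(x,r)\le\e$ implies $D(x,r/2)\le2^{-1/2}D(x,r)$.

Suppose that $\beta(x_0,R)\le\e_0$, and let $x\in E\cap B(x_0,R/2)$. Since $\beta\le C$ everywhere,
$$
D(x,\sigma R)\le C(\sigma^{-n/2-1}\e_0+\sigma^{1/2}),\qquad 0<\sigma<1/2 .
$$
Choose first $\sigma$ and then $\e_0$ so that the right side is at most $\e$. Iteration gives
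\begin{equation}\label{f45}
\beta(x,r)\le C\e\,(r/\sigma R)^{1/2},\qquad r\le\sigma R .
\end{equation}
Letting $R\to\infty$ and applying Lemma~\ref{le32}(ii), we get (ii).

By \eqref{f45} and comparison of planes, the best planes for $\beta(x,r)$ converge, as $r\to0$, to a plane $T(x)\ni x$. Moreover, for $x,x'\in E\cap B(x_0,\sigma R/4)$ and $\kappa=C\e(|x-x'|/\sigma R)^{1/2}$,
$$
\dist(x',T(x))\le\kappa|x-x'|,\qquad\angle(T(x),T(x'))\le\kappa .
$$
Thus near $x_0$ the set $E$ is a graph of small slope over a closed subset $F$ of $T=T(x_0)$. Suppose that $F$ omits a point within distance $cR$ of $x_0$. Then some disc in $T\setminus F$ touches $F$ within distance $2cR$ of $x_0$. A blow-up at the corresponding point of $E$ is supported in a half of an $n$-plane, contrary to Lemma~\ref{le32}(ii). This proves (i), and it also shows that the set in (iii) is open.

Finally, let $B$ be a ball centered on $E$. As $E$ has empty interior, a ball disjoint from $E$ touches $E$ at a point of $B$. By Lemma~\ref{le32}(i), a blow-up at this point lies in a hyperplane. Repeat the argument inside the hyperplane. After $d-n$ steps we reach a measure supported in an $n$-plane. It is a limit of rescalings of $\mu$ about points of $E\cap B$. So $B$ contains a smooth point.
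\end{proof}

We shall also need the behavior of $V$ at a smooth point.

\begin{lemma}\label{le42}
Let $\beta(x_0,R)\le\e_0$, and let $T$ be the tangent plane at $x_0$. There is a number $\Theta(x_0)\in[c,C]$ such that for $|X-x_0|\le cR$,
\begin{equation}\label{f46}
\big|V(X)-V(x_0)-\Theta(x_0)\dist(X,T)\big|\le CR^{-1/4}|X-x_0|^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0=0$, $R=1$, $V(0)=0$, $T=\R^n$. Write $X=(u,u'',y)$ and $t=\dist(X,T)$. Let $G(u)=(u,A(u))$ parametrize $E$ over a disc $\Delta\subset T$ of radius $c$. Then $|A(u)|\le C|u|^{3/2}$, and $\mu$ on the graph is the image of $\rho(u)\,du$ with $0\le\rho\le C$. Put
$$
V_0(X)=\int_\Delta\Phi(X-\xi)\rho(\xi)\,d\xi .
$$
This function depends only on $(u,t)$, is harmonic in $(u,t)$ for $t>0$, and satisfies $|\partial_tV_0|\le C$. We claim that near the origin
\begin{equation}\label{f47}
V(X)=V_0(X)+\ell(u,u'')+O(|X|^{5/4})
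\end{equation}
with an affine function $\ell$.

The part of $\mu$ off the graph contributes a function with bounded second derivatives, even in $y$. It remains to integrate $k_\xi(X)=\Phi(X-G(\xi))-\Phi(X-\xi)$ against $\rho(\xi)\,d\xi$. For $|\xi|\ge2|X|$,
$$
|k_\xi(X)-k_\xi(0)-\nabla k_\xi(0)\cdot X|\le C|X|^2|\xi|^{-n-1/2},
$$
and the integral of this bound is $O(|X|^{3/2})$. Since $|k_\xi(0)|\le C|\xi|^{3/2-n}$ and $|\nabla k_\xi(0)|\le C|\xi|^{1/2-n}$, the Taylor polynomial can be integrated over all of $\Delta$. The part $|\xi|<2|X|$ adds $O(|X|^{3/2})$ to this integral. For $|\xi|<2|X|$ we also have
$$
|k_\xi(X)|\le C|A(\xi)|^{1/2}|u-\xi|^{1/2-n},
$$
which integrates to $O(|X|^{5/4})$. This proves \eqref{f47}. The coefficients of $\ell$ are bounded, because $V$ and $V_0$ are bounded near $0$.

By Lemma~\ref{le31}(iii), $V(G(u))=0$. So the harmonic function $H(u,t)=V_0(u,t)+\ell(u,0)$ satisfies $H(u,0)=O(|u|^{5/4})$. Subtract from $H$ the Poisson integral of its boundary values restricted to a disc, and extend the difference by odd reflection. Estimating both parts, we get
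$$
H(u,t)=\Theta t+O\big((|u|+t)^{5/4}\big).
$$
Therefore $V(X)=\Theta t+b\cdot u''+O(|X|^{5/4})$ for some vector $b$. The function $\Theta t+b\cdot u''$ is the potential of a blow-up at $0$, which is supported in $T$. By Lemma~\ref{le32}(ii), $b=0$ and $c\le\Theta\le C$.
\end{proof}

\section{Proof of Theorem \ref{th21} and of the corollaries}

We begin with two topological lemmas.

\begin{lemma}\label{le51}
Let $S$ be closed with $\HH^{n-1}(S)=0$. Let $M$ be a connected topological $n$-manifold, relatively closed in $\R^d\setminus S$, and let $Z$ be its closure. Suppose that $M$ is a $C^1$ graph near a point $x_0\in M$, and let $\Sigma$ be a small sphere centered at $x_0$ in the normal space. Then $\Sigma$ is not null-homotopic in $\R^d\setminus Z$.
\end{lemma}

\begin{proof}
We use coefficients in $\Z_2$, \v Cech cohomology with compact supports, and the duality theorems of \cite[Chapter 6]{Sp}. Let $S'=Z\cap S$ and $O=\R^d\setminus S'$. The topological dimension of $S'$ is at most $n-2$ \cite[Chapter VII]{HW}. Hence $H_{d-n}(O)\cong H^{n-1}_c(S')=0$, and the boundary map
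$$
H_{d-n}(O,O\setminus M)\to\widetilde H_{d-n-1}(O\setminus M)
$$
is injective. The first group is isomorphic to $H^n_c(M)=\Z_2$, and it is generated by the normal disc at $x_0$. So $\Sigma$ represents a nonzero class in $O\setminus M=\R^d\setminus Z$.
\end{proof}

\begin{lemma}\label{le52}
Let $f$ be a smooth function on a complete Riemannian manifold, and let $a<a'<b'<b$. Suppose that every sequence along which $a\le f\le b$ and $|\nabla f|\to0$ has a convergent subsequence. Suppose also that at each critical point with $a\le f\le b$ the Hessian has at least $k+1$ positive eigenvalues. Then every continuous map of a closed $k$-disc into $\{f>a'\}$ taking the boundary into $\{f>b\}$ is homotopic, with the boundary fixed, to a map into $\{f>b'\}$.
\end{lemma}

\begin{proof}
The critical points with $a\le f\le b$ form a compact set. A $C^2$-small compactly supported perturbation $g$ of $f$ has only nondegenerate critical points in a slightly smaller range of values. Each of them still has at least $k+1$ positive eigenvalues. Take regular values $a''\in(a,a')$ and $b''\in(b',b)$ of $g$, near the midpoints of these intervals. By Palais' theorem \cite{P} applied to $-g$, the set $\{g\ge a''\}$ is obtained from $\{g\ge b''\}$ by attaching finitely many handles, each of index at least $k+1$. So this pair is $k$-connected.
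\end{proof}

\begin{proof}[Proof of Theorem \ref{th21}]
Assume that $\mu$ is not flat. By Theorem~\ref{th22} we may remove all smooth points from $S$. Let
$$
\Theta_*=\sup\{\Theta(x):x\text{ is a smooth point}\},\qquad c\le\Theta_*\le C .
$$
Take a smooth point $x_0$. By Theorem~\ref{th22}(ii), the set of $R$ with $\beta(x_0,R)\le\e_0$ is bounded. Choose $R$ in this set larger than half of its supremum. Rescaling does not change the numbers $\Theta(x)$, so we may assume that
$$
x_0=0,\qquad V(0)=0,\qquad\beta(0,1)\le\e_0<\beta(0,2).
$$
The constants in Steps 1 and 2 do not depend on $x_0$, which will be specified at the end of Step 2. From now on we work in the half-space $y>0$.

\smallskip
\emph{Step 1. Strict convexity.} By Lemma~\ref{le31}(i) there is $C_1\ge1$ such that
\begin{equation}\label{f51}
\partial_yV(X)\ge\Theta_*/2\quad\Longrightarrow\quad\dist(X,E)\le C_1y .
\end{equation}
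We show that for every $(n+1)$-dimensional subspace $\tau$,
\begin{equation}\label{f52}
\tr_\tau D^2V(X)\ge c_1>0\qquad\text{if }|X|\le1\text{ and }\dist(X,E)\le C_1y .
\end{equation}
Let $s$ be the length of the projection of $e_y$ onto $\tau$.

If $s\ge1/(4C_1)$, then $L=(X+\tau)\cap\R^d$ is an $n$-plane, and $\dist(z,L)\le(1+1/s)\dist(z,X+\tau)$ for $z\in\R^d$. By \eqref{f33}, the trace is at least $c\beta(0,2)^2\ge c\e_0^2$.

If $s<1/(4C_1)$, then all points of $X+\tau$ within distance $2C_1y$ of $X$ have height at least $y/2$. Hence $\dist(z,X+\tau)\ge y/2$ for $z\in E\cap B(X,2C_1y)$. This set has measure at least $cy^n$, so the trace is at least $c/y\ge c$. Thus \eqref{f52} holds.

Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=1$ on $\{|X|\le1/2\}$ and $\chi=0$ on $\{|X|\ge1\}$. Put $\varphi=y^{9/8}\chi$. Then
$$
D^2\varphi\ge-CI,\qquad|\nabla\varphi|+y|D^2\varphi|\le Cy^{1/8}.
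$$
Fix $\d>0$ so small that $\d|\nabla\varphi|\le\Theta_*/2$ and $\d\tr_\tau D^2\varphi\ge-c_1/2$ for all $\tau$. Set
$$
U=V+\d\varphi,\qquad w=U/y .
$$
Differentiating $U=yw$ we find
\begin{equation}\label{f53}
y\nabla w=\nabla U-we_y,\qquad y^2D^2w=yD^2U-e_y\otimes y\nabla w-y\nabla w\otimes e_y .
\end{equation}

\smallskip
\emph{Step 2. A disc on which $w$ is large.} Let $T$ be the tangent plane of $E$ at $0$, and let
$$
\Gamma=\{X\in\R^{d+1}:X\perp T,\ |X|=r,\ y\ge0\}.
$$
This is a closed $(d-n)$-disc. Its boundary $\Sigma$ is a small sphere in the normal space of $E$ in $\R^d$. By \eqref{f46}, $V\ge r(\Theta(0)-Cr^{1/4})$ on $\Gamma$. Hence for small $r$,
$$
w\ge\begin{cases}\Theta(0)-Cr^{1/4}+\d(r/2)^{1/8}&\text{on }\Gamma\cap\{y\ge r/2\},\\
2(\Theta(0)-Cr^{1/4})&\text{on }\Gamma\cap\{0<y<r/2\}.\end{cases}
$$
We can therefore fix $r$ and $\eta>0$, independent of $x_0$, such that $V\ge cr$ on $\Gamma$ and $w\ge\Theta(0)+4\eta$ on $\Gamma\setminus\Sigma$. Now choose $x_0$ with $\Theta(x_0)>\Theta_*-\eta$. Then
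\begin{equation}\label{f54}
w\ge\max\{\Theta_*+3\eta,\ cr/y\}\qquad\text{on }\Gamma\setminus\Sigma .
\end{equation}

\smallskip
\emph{Step 3. Almost critical points above the level $\Theta_*$.} Let $\lambda(Q)$ denote the $(n+1)$-st smallest eigenvalue of a symmetric matrix $Q$. We claim that for some $\e_1>0$,
\begin{equation}\label{f55}
w(X)\ge\Theta_*+\eta,\quad y|\nabla w(X)|\le\e_1\quad\Longrightarrow\quad\lambda(yD^2U(X))\ge\e_1 .
\end{equation}
If not, there are points $X_k=(x_k,y_k)$ with
$$
w(X_k)\ge\Theta_*+\eta,\qquad y_k\nabla w(X_k)\to0,\qquad\limsup\lambda(y_kD^2U(X_k))\le0 .
$$
By \eqref{f53},
\begin{equation}\label{f56}
\partial_yU(X_k)\ge\Theta_*+\eta-o(1).
\end{equation}
So $\partial_yV(X_k)\ge\Theta_*/2$ for large $k$, and $\dist(X_k,E)\le C_1y_k$ by \eqref{f51}.

If $|X_k|\le1$, apply \eqref{f52} to the span of the first $n+1$ eigenvectors of $D^2U(X_k)$. This gives $\lambda(D^2U(X_k))\ge c_1/(2n+2)$. Hence $y_k\to0$ along those $k$ for which $|X_k|\le1$. In all cases, therefore, $\nabla\varphi(X_k)\to0$ and $y_kD^2\varphi(X_k)\to0$.

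Let $z_k\in E$ be nearest to $X_k$. Pass to a subsequence along which $y_k^{-n}\mu(z_k+y_k\,\cdot)\to\mu_\infty$ and $(X_k-z_k)/y_k\to X_\infty$. The point $X_\infty$ has height $1$. By Lemma~\ref{le31}(ii) and \eqref{f56}, the potential $V_\infty$ of $\mu_\infty$ satisfies
\begin{equation}\label{f57}
\lambda(D^2V_\infty(X_\infty))\le0,\qquad\partial_yV_\infty(X_\infty)\ge\Theta_*+\eta .
\end{equation}
The first inequality gives a subspace $\tau$ with $\tr_\tau D^2V_\infty(X_\infty)\le0$. By \eqref{f33}, $\mu_\infty$ is supported in $(X_\infty+\tau)\cap\R^d$. Since $X_\infty\notin\R^d$, this is an $n$-plane $L$. Thus $V_\infty=\Theta_\infty\dist(\cdot,L)$ by Lemma~\ref{le32}(ii).

It follows that $\beta(z_k,Ry_k)\to0$ for each fixed $R$. So $z_k$ is a smooth point for large $k$. Apply \eqref{f46} at $z_k$ with radius $Ry_k$, and let first $k\to\infty$ and then $R\to\infty$. We get $\Theta_\infty=\lim\Theta(z_k)\le\Theta_*$. Hence $\partial_yV_\infty\le\Theta_*$, contrary to \eqref{f57}. This proves \eqref{f55}.

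\smallskip
\emph{Step 4. Deformation of the disc.} Give the half-space the complete metric $|dX|/y$. In this metric the gradient of a function $f$ has length $y|\nabla f|$. The function
$$
h(X)=\log\frac{1+|X|^2}{y}
$$
is positive, has compact sublevel sets, and satisfies $y|\nabla h|+y^2|D^2h|\le C$. Put $f=w-\e h$ with a small $\e>0$. By \eqref{f54}, if $\e$ is small enough, then $f>\Theta_*+2\eta$ on $\Gamma\setminus\Sigma$, and $f\to\infty$ as we approach $\Sigma$ along $\Gamma$.

We check the hypotheses of Lemma~\ref{le52} with $k=d-n$ and
$$
a=\Theta_*+\eta,\qquad a'=\Theta_*+2\eta,\qquad b'=a'+\sup|\nabla U|,\qquad b=b'+1 .
$$
If $f$ is bounded and $y|\nabla f|\to0$ along a sequence, then $w$ is bounded along it, by \eqref{f53} and the boundedness of $\nabla U$. So $h$ is bounded, and the sequence is relatively compact. At a critical point with $f\ge a$ we have $w\ge\Theta_*+\eta$ and $y|\nabla w|\le C\e$. For small $\e$, \eqref{f53} and \eqref{f55} give
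$$
\lambda(y^2D^2f)\ge\e_1-C\e>0 .
$$
Thus at least $(d+1)-n$ eigenvalues of the Hessian are positive, as required.

Choose $y_1\in(0,r)$ such that $f>b$ on $\Gamma\cap\{0<y\le y_1\}$. Apply Lemma~\ref{le52} to the disc $\Gamma\cap\{y\ge y_1\}$, and keep the rest of $\Gamma$ fixed. We obtain a continuous map of a $(d-n)$-disc into the closed half-space. Its boundary is $\Sigma$, and its interior is mapped into $\{y>0,\ w>b'\}$.

\smallskip
\emph{Step 5. Contradiction.} Let $M$ be the component of $E\setminus S$ containing $0$, and let $Z$ be its closure. By Lemma~\ref{le31}(iii), $V=0$ on $Z$. Hence $w\le\sup|\nabla U|<b'$ on $Z\times(0,\infty)$. Also $\Sigma\cap Z=\varnothing$, since $V>0$ on $\Sigma$. So the vertical projection onto $\R^d$ of the disc from Step 4 misses $Z$. It is a null-homotopy of $\Sigma$ in $\R^d\setminus Z$, which is impossible by Lemma~\ref{le51}. The theorem follows.
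\end{proof}

\begin{proof}[Proof of Corollary \ref{cor23}]
By Theorem~\ref{th22}, the set $\Sing\mu$ is closed and its complement in $E$ is a $C^1$ manifold. If $\HH^{n-1}(\Sing\mu)=0$, apply Theorem~\ref{th21} with $S=\Sing\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor24}]
Suppose that the statement fails for $\d=1/k$, $k=1,2,\dots$, and rescale the counterexamples so that $x=0$ and $r=1$. Along a subsequence the measures converge weakly, and the parametrizations, normalized to send $0$ to $0$, converge locally uniformly. The limit measure is regular, and its support is an $L$-bi-Lipschitz image of $\R^n$. It is reflectionless, because \eqref{f11} passes to the limit as in Lemma~\ref{le31}(ii). By Theorem~\ref{th21} it is flat. Hence $\beta(0,1)\to0$ along the subsequence, a contradiction.
\end{proof}

The hypothesis on $E$ in Theorem~\ref{th21} was used only in Step 5. To answer the question of Jaye and Nazarov in full, it would suffice to prove that at every smooth point $x_0$ the small normal sphere is not null-homotopic in the complement of $\{x\in E:V(x)=V(x_0)\}$. We do not know whether this is true.

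\end{document}
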